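\documentclass[aps,pre,twocolumn,floatfix]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Var}{\mathrm{Var}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The residual energy of quantum annealing in random field Ising models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the residual energy of path integral Monte Carlo
quantum annealing decays with the number of sweeps $\tau$ in the random
field Ising model. Scaling arguments and simulations have suggested
$e_{res}\sim(\ln\tau)^{-\zeta}$ with $\zeta\le6$. We prove that in the
paramagnetic phase, which includes all couplings in one and two
dimensions, $\ln(1/e_{res})$ is of exact order $\sqrt{\ln\tau}$ for every
slow schedule, uniformly in the system size. The decay is thus faster
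than any power of the logarithm and slower than any power law. In the
ordered phase in three dimensions $\ln(1/e_{res})$ is at most of order
$(\ln\tau)^{2/5}$, so that this phase is strictly harder to anneal. With a
sudden quench from a suitable initial state, single spin flips reach
$e_{res}=O(\tau^{-1/6}\ln\tau)$ in both phases.
\end{abstract}

\maketitle

\section{Introduction}

A general purpose optimization method is judged by how its error falls
when it is given more time. For classical simulated annealing (SA) and
quantum annealing (QA) the usual measure of the error is the residual
energy $e_{res}$, the energy per spin left above the ground state after
an annealing time $\tau$. In a large disordered system both methods are
commonly expected to obey
\be
e_{res}\sim(\ln\tau)^{-\zeta}.
\label{loglaw}
\ee

For SA, Huse and Fisher \cite{huse} argued from the freezing of
two-level systems that $\zeta\le2$. For QA, Santoro et al.\
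\cite{santoro} considered a cascade of Landau-Zener crossings. They
assumed that a crossing at transverse field $\Gamma$ takes a time
exponential in a power of $1/\Gamma$, and obtained Eq.~(\ref{loglaw}) with
$\zeta$ up to $6$. Logarithmic laws were later found for the
Schr\"odinger dynamics of random bond chains, where they come from an
infinite randomness critical point \cite{dziarmaga,caneva,zanca}. See
Ref.~\cite{kovacs} for higher dimensions.

On large systems QA is usually carried out by path integral Monte Carlo,
and this is the algorithm studied here. Its dynamics need not resemble
that of a quantum device \cite{heim,mbeng}. Morita and Nishimori
\cite{morita} proved that it converges for a schedule whose decay
exponent vanishes with growing system size. Crosson and Harrow proved
rapid mixing for chains at temperatures that are not too low
\cite{crosson1d}, and an advantage over SA for a specially constructed
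cost function \cite{crossonspike}. These results do not determine the
decay of $e_{res}$ for a large random sample.

We consider the random field Ising model (RFIM),
\be
H=-J\sum_{\langle i,j\rangle}s_is_j-\sum_ih_is_i ,
\label{hcl}
\ee
on a periodic $d$-dimensional lattice of side $L$. Here $J>0$ and the $h_i$
are independent standard Gaussian variables. Sarjala, Pet\"aj\"a and Alava
\cite{sarjala} simulated QA for this model and fitted
Eq.~(\ref{loglaw}). They found that $\zeta$ can be tuned towards $6$ in the
paramagnetic phase, while $\zeta\approx2$ when the ground state is ordered.
Suzuki, Nishimori and Suzuki \cite{sns} improved the performance in the
ordered case numerically by adding transverse interactions.

The two phases can be defined as follows. Let $m_R$ be the probability
that the ground states of the cube $[-R,R]^d$ with plus and minus boundary
spins differ at the origin. We call the system \emph{paramagnetic} if
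$R^dm_R\to0$, and \emph{ordered} if $m_\infty=\lim m_R>0$. A spin with
$|h_i|>2dJ$ follows its field. Hence $m_R$ decays exponentially in 1d for
all $J$, and in any dimension for small $J$. In 2d it decays exponentially
for all $J$ \cite{dingxia,ahp}. For $d\ge3$ and large $J$ one has
$m_\infty>0$ \cite{imbrie,bk}. In 3d the two conditions are expected to
hold on the two sides of $J_c\approx0.44$ \cite{middleton}.

Our main result is that for slow annealing in the paramagnetic phase
\be
e^{-C\sqrt{\ln\tau}}\le e_{res}\le e^{-c\sqrt{\ln\tau}} .
\label{main}
\ee
Thus Eq.~(\ref{loglaw}) fails for every finite $\zeta$. In the ordered phase
\be
e_{res}\ge\exp\left[-C(\ln\tau)^{(d-1)/(2d-1)}\right],
\label{ordered}
\ee
which is asymptotically larger. This proves the difference between the
phases proposed in Ref.~\cite{sarjala}. We also show that a power law can
be reached in both phases if one gives up slow annealing.

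The square root has a simple origin. A transverse field favors a local
minimum that has easily flipped spins, and this produces level crossings
at small $\Gamma$, as pointed out by Amin and Choi \cite{amin} and by
Altshuler, Krovi and Roland \cite{akr}. In the paramagnetic phase a
crossing that involves $n$ spins has a probability exponentially small in
$n$, times a power of $\Gamma$. It is missed when
$n\ln(1/\Gamma)\gtrsim\ln\tau$. The dominant errors therefore have
$n\sim\ln(1/\Gamma)\sim\sqrt{\ln\tau}$. The proofs below work with the
full Monte Carlo dynamics and make no two-level approximation.

The paper is organized as follows. Section~\ref{sec:dynamics} defines the
algorithm and states the main theorem. Section~\ref{sec:results} begins
with SA, for comparison. It continues with the upper bound for QA, the
two lower bounds and the quench. Section~\ref{sec:summary} summarizes.

\section{Dynamics}\label{sec:dynamics}

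The Suzuki-Trotter mapping \cite{suzuki} represents
$H-\Gamma\sum_i\sigma^x_i$ at temperature $T$ by a ring of $P$ replicas
$s^1,\dots,s^P$ with the weight
\be
\exp\Big[-b\sum_kH(s^k)-K\mathcal N\Big].
\label{weight}
\ee
Here $b=1/PT$ and $\gamma=e^{-K}=\tanh(b\Gamma)$. The $P$ copies of a site
form a \emph{column}. A \emph{kink} is a place where $s_i^k\ne s_i^{k+1}$,
and $\mathcal N$ is the number of kinks. As in Ref.~\cite{sarjala}, $PT$ is
held fixed and spins are flipped one at a time.

We use random updates in continuous time, with one sweep per unit of
time. A flip that multiplies the weight by $e^{-x}$ has the Metropolis rate
$\varphi(x)=\min(1,e^{-x})$ or the heat bath rate $\varphi(x)=1/(1+e^x)$.
In both cases $\varphi(x)\ge\frac12\min(1,e^{-x})$, and $\ln\varphi$ has
slope between $-1$ and $0$. At $\Gamma=0$ kinks still hop and annihilate,
but they are not created. With $g$ the ground state,
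\be
e_{res}=\frac1{PL^d}\sum_k\overline{\langle H(s^k(\tau))-H(g)\rangle},
\ee
averaged over the dynamics and the disorder.

Fix $\Gamma_0>0$ and $0<a<1$. A differentiable, nonincreasing schedule is
called \emph{slow} if
\be
\Gamma(0)=\Gamma_0,\quad\Gamma(\tau)\le\tau^{-a},\quad
|\dot\Gamma|\le\tau^{-a}.
\label{slow}
\ee
The linear schedule of Ref.~\cite{sarjala} is slow. So are its rational
and logarithmic schedules, for instance with final field $\tau^{-1/2}$ and
$a=1/3$.

\begin{theorem}\label{thm:main}
Fix $d,J,PT,\Gamma_0$ and $a$. There are $c,C,\tau_0>0$ such that the
following holds for $\tau\ge\tau_0$, $L\ge\ln\tau$, $P\ge\tau^a$, every slow
schedule and every initial state. The lower bound in Eq.~(\ref{main}) is
always valid. The upper bound is valid if the system is paramagnetic.
Equation~(\ref{ordered}) is valid if it is ordered.
\end{theorem}

If $P$ is a power of $\tau$, counting the work as $P\tau$ changes only the
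constants. Below, $\tau$ is large and $c,C$ are positive constants that
may change from line to line. A quantity is \emph{negligible} if it is
$O(\tau^{-q})$ for every $q$. We use four elementary facts.

\emph{Monotonicity.} Give each spin an up clock and a down clock, both of
rate one, and attach to each tick a uniform number in $[0,1]$. At a tick
the spin flips in the direction of the clock if the number is below the
rate of that flip. The upward rate increases with the field and the
neighboring spins, and the downward rate decreases. Hence processes
driven by the same clocks stay ordered. Raising fields or initial spins,
or freezing some spins to $+$, can only raise the process.

\emph{Finite speed.} Influence travels along successive ticks at
neighboring spins. It reaches a given spin from distance $m$ within time
$\tau$ with probability at most $(C\tau)^m/m!$. This is negligible for
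$m\ge\tau^2$.

\emph{Ground states.} As a function of the set of plus spins, the energy
is submodular:
\be
H(B\cup B')+H(B\cap B')\le H(B)+H(B').
\label{submod}
\ee
This property survives freezing some spins or minimizing over them. It
implies that ground states increase with the fields and the boundary
spins. Let $g^{D,\pm}$ be the ground states of a set $D$ with plus or minus
boundary spins. For each of them the gap to the first excited state obeys
\be
\Pr(\mathrm{gap}<\delta)\le|D|\,\delta .
\label{gap}
\ee
Indeed, for each $i$ the lowest energies with $s_i=\pm1$ differ by $2h_i$
plus a function of the other fields.

\emph{Counting errors.} Call $D$ \emph{screened} if $h_j>2dJ$ on all its
outer neighbors. Turning these neighbors up never raises the energy. Take
screened sets that are disjoint together with their neighbors, each with
a gap at least $\Delta_0$ above $g^{D,+}$. Turning up the neighbors and then
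resetting the sets gives
\be
H(s)-H(g)\ge\Delta_0\,\#\{D:\ s|_D\ne g^{D,+}\}.
\label{count}
\ee

\section{Results}\label{sec:results}

\subsection{Classical simulated annealing}

As a reference we first make the two-level argument of Ref.~\cite{huse}
rigorous for the RFIM. Run SA from a uniformly random state, with any
schedule $\beta(t)\ge0$ of inverse temperatures.

Consider a screened pair of adjacent sites and freeze its neighbors to
$+$. Let $u_1,u_2$ be its fields, including those of the neighbors.
Require $|u_1|\le J/4$ and $u_1+u_2=\Delta/2$ with
$1\le\Delta\ln\tau\le2$. Such pairs have density at least $c/\ln\tau$. The
state $++$ lies $\Delta$ below $--$, and the mixed states lie at least $J$
above $--$.

A mixed state decays to each pure state at a rate between $1/2$ and $1$.
Let $\kappa_\pm$ be the escape rates from the pure states. Treating
$\beta\le2J^{-1}\ln\tau$ and larger $\beta$ separately gives
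$\kappa_-\le e^{4/J}\kappa_++2\tau^{-2}$. In terms of the probabilities
of the states put $q=p_{--}+p_{\rm mixed}/3$. Then
\begin{align}
3\dot q&\ge\kappa_+p_{++}-2\kappa_-p_{--}\nonumber\\
&\ge\kappa_+\big[1-(3+2e^{4/J})q\big]-4\tau^{-2}.
\end{align}
Hence $q(\tau)\ge c$. By monotonicity the true process also misses $++$
with probability at least $c$, and Eq.~(\ref{count}) gives
\be
e_{res}^{SA}\ge c\,(\ln\tau)^{-2}.
\label{sa}
\ee

\subsection{Quantum annealing: preliminaries}

A \emph{window} consists of at most $n$ sites in $M<P$ consecutive
replicas, with all other spins frozen to $+$. Its dynamics bounds the true
one from above. Let $V\le nM$ be its number of spins, $\mu_t$ its law, and
$\pi=\pi_t$ its equilibrium law at the coupling $K(t)$. Its Dirichlet form is
\be
\mathcal E(f)=\sum_{\{y,y'\}}\pi(y)\,\varphi_{y\to y'}\,[f(y)-f(y')]^2 ,
\ee
where $y,y'$ differ by one flip, of rate $\varphi_{y\to y'}$.

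We use the canonical path method \cite{js} in the following form. Let
$x,z$ be random configurations and $\mathcal A$ an event. Overwrite $x$ by
$z$, one spin at a time in a fixed order. Suppose that at every stage the
joint probability of $\mathcal A$ and of seeing $y$ is at most
$\Theta\pi(y)$, for all $y$. Then
\be
\big\langle[f(x)-f(z)]^2\,1_{\mathcal A}\big\rangle\le4V\Theta\,\mathcal E(f).
\label{paths}
\ee
Indeed, a step $y\to y'$ is used with probability at most
$\Theta\min[\pi(y),\pi(y')]\le2\Theta\pi(y)\varphi_{y\to y'}$, and the
Cauchy-Schwarz inequality along the path gives the factor $V$.

For example, draw $x$ and $z$ independently from $\pi$ and proceed replica
by replica. Exchanging the overwritten parts of $x$ and $z$ changes
$\pi(x)\pi(z)$ only through the bonds that are cut. There are at most $n$
such Trotter bonds and $dn$ spatial ones. Therefore
\be
\Var_\pi f\le2Ve^{(2K+4bdJ)n}\,\mathcal E(f).
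\label{crude}
\ee

To follow a changing $K$, we measure the distance from equilibrium by the
excess mass
\be
\rho(t)=\sum_y\max[\mu_t(y)-3\pi_t(y),0]
\ee
and advance in time steps $t_*=\tau^{a/3}$.

\begin{lemma}\label{lem:track}
Consider a window with $V=\tau^{o(1)}$ and $|h_i|\le\ln\tau$. Suppose that at
time $t$ one has $K=o(\ln\tau)$ and, for all $f$,
\be
\Var_\pi f\le\tau^{a/4}\mathcal E(f)+\epsilon_0\max f^2
\label{weak}
\ee
with negligible $\epsilon_0$. Then $t+t_*<\tau$, and $\rho(t+t_*)$ exceeds
$\rho(t)$ by at most a negligible amount. If $\epsilon_0=0$, then
$\rho(t+t_*)$ is itself negligible.
\end{lemma}

Equation~(\ref{weak}) is a weak Poincar\'e inequality \cite{rw}. Such
inequalities were applied to the classical RFIM at fixed temperature in
Ref.~\cite{eegp}.

\emph{Proof.} We have $\gamma(t)=\tau^{-o(1)}$ and
$|\dot\gamma|\le b\tau^{-a}$. So the schedule cannot end during the step,
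and $K$ changes by at most $\tau^{-2a/3+o(1)}$. Hence
$\pi_t\le[1+o(1)]\pi_{t+t_*}$, and all rates stay within factors
$1\pm\kappa$ of their values at time $t$, where $\kappa=\tau^{-a/2}$. If
$\mathcal L$ is the generator at time $t$, the generators during the step
are entrywise at most $(1+\kappa)\mathcal L+2\kappa V\,\mathrm{Id}$. The
transition matrix of the step is thus entrywise at most
\be
e^{2\kappa Vt_*}e^{(1+\kappa)t_*\mathcal L}
=[1+o(1)]\,e^{(1+\kappa)t_*\mathcal L}.
\ee

Split $\mu_t$ into $f\pi_t$, with $0\le f\le3$, and a remainder of mass
$\rho(t)$. The true dynamics conserves the mass of the remainder. Under
$\mathcal L$ the maximum of $f$ does not grow, and its variance has
derivative $-2\mathcal E(f)$. By Eq.~(\ref{weak}) the final variance is at
most $9\exp(-2\tau^{a/12})+9\epsilon_0$. The mean of $f$ is at most one, so
the evolved measure exceeds $\pi_t$ by a negligible mass. This proves the
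first claim. If $\epsilon_0=0$, apply the same argument to
$f=\mu_t/\pi_t\le\exp(\tau^{o(1)})$, with no remainder. \hfill$\square$

\subsection{Quantum annealing: upper bound}

Assume that the system is paramagnetic and fix a site $i$. We first find
a small set that determines $g_i$, by a standard coarse graining
(compare Ref.~\cite{dingxia}).

Call $j$ undecided if the plus and minus ground states of the cube of
radius $R$ around $j$ differ at $j$. Cut the lattice into boxes with sides
between $R$ and $2R$. A box contains an undecided site with probability at
most $(2R)^dm_R$. Among any $m$ boxes one can choose a fraction, depending
only on $d$, for which these events are independent. The number of
connected sets of $m$ boxes through a given box is at most exponential in
$m$. So for a large fixed $R$, the cluster formed by $i$ and the undecided
sites connected to it has an exponential tail in its volume.

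Let $D$ be the union of the cubes around this cluster and around its
outer neighbors. These neighbors are decided, so $g^{D,+}$, $g^{D,-}$ and
$g$ agree on them. Ground states are almost surely unique, and the three
therefore agree on the cluster too.

Put $n=\lfloor\epsilon\sqrt{\ln\tau}\rfloor$ and $\delta=e^{-C_1n}$. There
are at most $e^{Cn}$ connected sets of at most $n$ sites containing $i$.
We apply Eq.~(\ref{gap}) to all of them, with $C_1\ge1$ large. With
probability at least $1-Ce^{-cn}$ we then have $|D|\le n$, both gaps in $D$
are at least $\delta$, and $|h_j|\le n$ on $D$. Fix such fields. By symmetry
we may assume $g_i=-1$.

Take a window on $D$ with $M=\lfloor\delta^{-2}\rfloor$, and put
$K_1=4C_1n$. For small $\epsilon$, Eq.~(\ref{crude}) at $K=K_1$ gives
Eq.~(\ref{weak}) with $\epsilon_0=0$. So $\rho$ is negligible at the time
$t_1$ one step after $K$ reaches $K_1$. At the price of a factor $3$ and a
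negligible error, we may start the window in equilibrium at $t_1$.

Later the window may fall out of equilibrium. We control it by its free
energy, in the spirit of Ref.~\cite{holley}. Let $U\ge0$ be the energy above
$g^{D,+}$, summed over the $M$ replicas, and $\mathcal S$ the entropy of
$\mu_t$. Define
\be
\Psi=b\langle U\rangle+K\langle\mathcal N\rangle-\mathcal S+n .
\ee
The configuration equal to $g^{D,+}$ in all $M$ replicas has at most $2n$
kinks, at the ends of the window. Hence $\Psi(t_1)\le3nK(t_1)$.

A configuration is determined by its kinks, so the Gibbs variational
inequality gives, for $K\ge K_1$,
\be
\mathcal S-\tfrac K2\langle\mathcal N\rangle\le nM\ln(1+e^{-K/2})\le n .
\ee
Thus $\Psi\ge b\langle U\rangle+K\langle\mathcal N\rangle/2$. At fixed $K$
the dynamics cannot increase the free energy, and therefore
\be
\dot\Psi\le\dot K\langle\mathcal N\rangle\le2\Psi\dot K/K .
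\ee
So $\Psi/K^2$ does not increase, and $b\langle U\rangle\le K^2$ at all later
times.

For $K\ge\ln\tau$ all rates are within $\tau^{-2+o(1)}$ of their values at
$\Gamma=0$. Stopping the growth of $K$ at $\ln\tau$ thus changes the history
of the window with probability at most $\tau^{-1+o(1)}$. Each replica with
$s_i=+1$ contributes at least $\delta$ to $U$. The mean fraction of such
replicas at time $\tau$ is therefore at most
\be
\frac{3\ln^2\tau}{b\,\delta M}+\tau^{-1/2}\le e^{-cn}.
\ee
By monotonicity this also holds for the true process, for every position
of the window on the ring. Finally,
\be
H(s)-H(s')\le\sum_i(4dJ+2|h_i|)\,1[s_i\ne s'_i].
\label{lip}
\ee
Taking $s'=g$ and averaging with the Cauchy-Schwarz inequality gives
$e_{res}\le Ce^{-cn}$. This is the upper bound in Eq.~(\ref{main}).

\subsection{Quantum annealing: traps}

Both lower bounds come from rare regions where the transverse field
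selects the wrong state. Such a region is $D=\Lambda\cup S\cup\{o\}$, with a
core $\Lambda$, a connected shell $S$, and an extra site $o$ joined to the
rest by a single bond to $S$. We use two shapes.

(I) In any phase, $\Lambda$ is empty and $S$ is a straight segment of
$\omega=\lceil\sqrt{\ln\tau}\,\rceil$ sites.

(II) In the ordered phase, $\Lambda$ is a cube of side
$R=\lceil(\ln\tau)^{1/(2d-1)}\rceil$, and $S$ is the rest of the concentric
cube of side $R+2$. Here we put $\omega=R^{d-1}$.

From now on $n=|D|$ and $\delta=n^{-4}$. In both cases
\be
n\omega=[1+o(1)]\ln\tau,\qquad\sqrt n\le\omega\le n .
\label{scales}
\ee
In particular $e^{C\omega}$ and $n^{Cn}$ are $\tau^{o(1)}$, and
$\ln\tau\le2n^2$. The shell and the outer boundary of $D$ have $O(\omega)$
sites. Any cut of $D$ in lexicographic order crosses $O(\omega)$ bonds.

\begin{lemma}\label{lem:trap}
Let $0<\Delta_0\le n^{-6}$. With probability at least $\Delta_0e^{-C\omega}$
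the set $D$ is screened, $|h_i|\le\ln n$ on $D$, and with plus boundary
spins the following holds.

(a) The ground state $g^+$ and the first excited state $g^-$ satisfy
$g^-\le g^+$ and differ on a set $F$ with $|F|\ge cn$. Their energy
difference $\Delta$ lies in $[\Delta_0,2\Delta_0]$.

(b) All other states lie at least $\delta$ above $g^-$.

(c) One upward flip from $g^-$ costs at most $2\delta$, while every single
flip from $g^+$ costs at least $n^{-2}$.
\end{lemma}

We call such a region a \emph{trap}. Only the fields outside the core need
tuning. In the ordered phase a finite fraction of the core follows the
shell, and this makes large traps much more frequent.

\emph{Proof.} In case (II), $g^{\Lambda,+}$ and $g^{\Lambda,-}$ differ at each
site with probability at least $m_\infty$. So with probability at least
$m_\infty/2$ they differ on a fraction at least $m_\infty/2$ of the core.
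With probability tending to one, both have gaps at least $n^{-2}$, by
Eq.~(\ref{gap}), and $|h_i|\le\ln n$ on $\Lambda$. Fix such core fields.

Screening has probability at least $e^{-C\omega}$. Choose $h_o$ so that,
when $S$ is down, turning $o$ up costs between $\delta$ and $2\delta$. This
has probability at least $c\delta$. When $S$ is up, $o$ then prefers to be up
by at least $J$.

It remains to make the shell flip as a unit. Let $B\subseteq S$ be its set
of plus spins. Let $\Phi(B)$ be the energy of $D$ minimized over
$\Lambda\cup\{o\}$, leaving out the fields on $S$ and the bonds inside $S$.
Number the sites of $S$ and put
\be
\Phi_j=\Phi(\{1,\dots,j\})-\Phi(\{1,\dots,j-1\}),
\ee
so that $|\Phi_j|\le4dJ$. Adding the sites of $B$ in increasing order and
using submodularity gives Edmonds' inequality \cite{edmonds},
$\Phi(B)-\Phi(\emptyset)\ge\sum_{j\in B}\Phi_j$. Equality holds for $B=S$.

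Write $h_j=\Phi_j/2+v_j$ on $S$ and choose a rooted spanning tree of $S$. As
new variables take the sum of $v$ over the branch below each tree edge,
and the total sum. The Jacobian is one. Require all branch sums to lie in
$[-J/2,J/2]$, and the total to equal $\Delta/2$ with
$\Delta\in[\Delta_0,2\Delta_0]$. The fields on $S$ are then bounded by a
constant, so this event has probability at least $\Delta_0e^{-C\omega}$.

Let $|\partial B|$ count the broken bonds inside $S$. We have
$2\sum_{j\in B}v_j\le J|\partial B|+\Delta$. Relative to $B=\emptyset$, the
lowest energy with a given $B\ne\emptyset,S$ is thus at least
\be
2J|\partial B|-2\sum_{j\in B}v_j\ge J-\Delta .
\ee
For $B=S$ it is exactly $-\Delta$. The minimizers with $B=S$ and
$B=\emptyset$ are the required $g^+$ and $g^-$. \hfill$\square$

With a large constant $C_2$, to be fixed below, we now set
\be
K_1=\frac{a\omega}{11},\quad K_2=C_2\omega,\quad
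\gamma_2=e^{-K_2},\quad\Delta_0=\gamma_2^3 .
\ee

\begin{lemma}\label{lem:fail}
On a trap, any given replica differs from $g^+$ at time $\tau$ with
probability at least $1/2$.
\end{lemma}

The lattice holds $cL^d/n$ copies of $D$ that are disjoint together with
their neighbors. Equation~(\ref{count}) and the two lemmas give
\be
e_{res}\ge\frac cn\,\Delta_0^2\,e^{-C\omega}\ge e^{-C'\omega}.
\ee
Shape (I) yields the lower bound in Eq.~(\ref{main}), and shape (II) yields
Eq.~(\ref{ordered}). So Theorem~\ref{thm:main} follows from
Lemma~\ref{lem:fail}, which we prove in the next two subsections.

\subsection{Quantum annealing: falling into a trap}

By monotonicity we may freeze to $+$ all columns outside $D$, and those in
$D$ where $g^-=+1$. Describe a replica by its set $x$ of plus spins among the
remaining, free sites. Its energy above $g^-$ satisfies
\be
E(\emptyset)=0,\qquad E(F)=-\Delta,
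\ee
and $\delta\le E(x)\le Cn\ln n$ for all other $x$. We show that plus spins
are very sparse when $K$ reaches $K_2$.

\emph{The transfer matrix.} For $K_1\le K\le K_2$ let
\be
Q(x,y)=e^{-b[E(x)+E(y)]/2}\,\gamma^{|x\triangle y|},
\ee
where $|x\triangle y|$ is the Hamming distance. This matrix is positive
semidefinite. Let $\lambda\in[1,2]$ be its largest eigenvalue and $\psi$ the
positive eigenvector with $\psi(\emptyset)=1$. Delete the state $\emptyset$
to get $Q_+$, and the state $F$ to get $Q_-$. Their largest eigenvalues are
$\lambda_\pm\le\lambda$.

In each of $Q_\pm$ the largest diagonal entry exceeds the others by at
least $b\delta/2$. The off-diagonal part has norm at most $2n\gamma$. Second
order perturbation theory therefore has a remainder
$O(n^3\gamma^3/\delta^2)=o(\gamma^2)$. Since $\Delta\le2\gamma^3$,
\be
\lambda_\pm=1+\gamma^2\sum_i\frac1{e^{b\epsilon_i^\pm}-1}+o(\gamma^2),
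\ee
where $\epsilon_i^\pm$ is the cost of flipping the free site $i$ in $g^\pm$.
By Lemma~\ref{lem:trap}(c), the sum is at least $cn^4$ for $g^-$ and at most
$n^3/b$ for $g^+$. Hence
\be
\lambda-\lambda_+\ge\gamma^2 .
\label{bias}
\ee

To estimate $\psi$, put $\chi(x)=(n^6\gamma)^{|x|}$. Summing site by site,
\be
(Q\chi)(x)\le e^{b[\Delta-E(x)]/2}(1+n^{-6})^n\chi(x).
\ee
This is less than $\chi(x)$ for $x\ne\emptyset,F$, so $\psi/\chi$ can attain
its maximum only at $\emptyset$ or $F$. At $x=F$ it is at most $2\chi(F)$. On
the nonempty states we thus have
\be
(\lambda-Q_+)(\psi-\chi)=Q\chi-\lambda\chi\le\chi(F)\,1[x=F].
\ee
The inverse of $\lambda-Q_+$ has nonnegative entries and norm at most
$\gamma^{-2}$. Hence $\psi\le2\gamma^{-2}\chi$ at $F$, and therefore
everywhere. Also $\psi(x)\ge Q(x,\emptyset)/\lambda$. By Eq.~(\ref{scales}),
uniformly in $x$ and $y$,
\be
\psi(x)=\tau^{o(1)}\gamma^{|x|},\qquad
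Q(x,y)=\tau^{o(1)}\gamma^{|x\triangle y|}.
\label{powers}
\ee

From here on we divide $Q$ by $\lambda$. Then $Q^k\psi=\psi$, which implies
\be
Q^k(x,\emptyset)\le\psi(x).
\label{return}
\ee
Let $\hat\psi\le\psi$ be the unit eigenvector. Its entries are at least
$\tau^{-C}$. The stationary chain of replicas has the law
\be
\nu(z_l,\dots,z_r)=\hat\psi(z_l)\prod_{k=l}^{r-1}Q(z_k,z_{k+1})\,\hat\psi(z_r).
\ee

Take a window on the free sites with $M=\lceil\gamma_2^{-3}\rceil$. By
Eq.~(\ref{bias}), $(\lambda_+/\lambda)^{M/3}$ is negligible. By interlacing,
all eigenvalues of $Q$ except the largest are at most $\lambda_+/\lambda$. So
$Q^k(x,y)=[1+o(1)]\hat\psi(x)\hat\psi(y)$ for $k\ge M/3$. This has two
consequences. The marginal of $\pi$ on the middle third of the window is at
most $2\nu$. The $\pi$-probability that no replica is empty is at most
$\tau^C(\lambda_+/\lambda)^{M+1}$, which is negligible.

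\emph{Following the equilibrium.} Equation~(\ref{crude}) is too weak near
$K_2$. However, an empty replica can spread without any tunneling, and this
gives better paths.

Draw $x$ from $\pi$ and, independently, $z$ from $\nu$. Fix $k$, and let
$\mathcal A$ be the event $x_k=\emptyset$. Overwrite $x$ by $z$ first in
replica $k$, then in $k+1,\dots,M$, and then in $k-1,\dots,1$. Suppose that
exactly the replicas $l,\dots,r$ have been overwritten. Summing over the
erased part of $x$ with Eq.~(\ref{return}) gives
\be
\frac{\Pr(\mathcal A,y)}{\pi(y)}\le
\frac{\psi(y_{l-1})\psi(y_l)}{Q(y_{l-1},y_l)}\,
\frac{\psi(y_r)\psi(y_{r+1})}{Q(y_r,y_{r+1})}.
\label{seam}
\ee
Here $y_0$ and $y_{M+1}$ are the frozen replicas. Both factors are at most
$\tau^{o(1)}$ by Eq.~(\ref{powers}) and the triangle inequality.

If replica $r+1$ is partly overwritten, the second factor becomes
\be
\sum_{z',x'}\frac{Q(y_r,z')\,\psi(z')\,\psi(x')\,Q(x',y_{r+2})}
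{Q(y_r,y_{r+1})\,Q(y_{r+1},y_{r+2})},
\ee
summed over the at most $2^n$ pairs that produce $y_{r+1}$. The power of
$\gamma$ in the numerator counts the flips along the sequence
$y_r,z',\emptyset,x',y_{r+2}$. Each spin passes through its value in
$y_{r+1}$ on the way, so this power is at least the one in the denominator.
The sum is again at most $\tau^{o(1)}$. The left end is treated in the same
way. While replica $k$ itself is being overwritten, the same count applies
with the sequence $y_{k-1},\emptyset,z',\emptyset,y_{k+1}$.

Thus Eq.~(\ref{paths}) holds with $\Theta=\tau^{o(1)}$. Sum it over $k$, add
the event that no replica is empty, and use
$\Var_\pi f\le\langle[f(x)-f(z)]^2\rangle$. This proves Eq.~(\ref{weak}), with
negligible $\epsilon_0$, for all $K$ in $[K_1,K_2]$.

At $K=K_1$, Eq.~(\ref{crude}) gives Eq.~(\ref{weak}) with $\epsilon_0=0$. So
Lemma~\ref{lem:track} makes $\rho$ negligible after one step. It keeps $\rho$
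negligible over the further steps, of which there are fewer than $\tau$.
Let $t_2$ be the last time in this sequence with $K\le K_2$. Then
$\gamma(t_2)\le2\gamma_2$.

\emph{The state at $t_2$.} Define the lengths
\be
\ell=n^8,\qquad X=n^{10},\qquad Y=n^{12}.
\ee
Cut each free column into cells of between $\ell$ and $2\ell$ replicas. A cell
is \emph{occupied} if it contains a plus spin at time $t_2$. We claim that for
large $C_2$ and any interval $I$ of $Y$ replicas,
\be
\Pr(I\text{ meets}\ge|F|/2\text{ occupied cells})\le\tau^{-5}.
\label{sparse}
\ee
The event is increasing, so we may use a window centered on $I$. Up to a
negligible mass, its law on the central $3Y$ replicas is at most $6\nu$.

Under $\nu$, one of these replicas equals $F$ with probability at most
$3Y\psi(F)^2\le\tau^{o(1)}\gamma^{2|F|}$. With both $\emptyset$ and $F$
deleted, $Q$ has norm at most $1-b\delta/4$. Since $\ell\delta=n^4$, a run of
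$\ell$ replicas avoiding both states has negligible probability. Outside
these events every run of plus spins in a column is shorter than $\ell$. It
then meets at most two cells and has two kinks of its own. So there must be
at least $|F|/2$ kinks.

Replacing $\gamma$ by $\sqrt\gamma$ in $Q$ gives
\be
\langle\gamma^{-\mathcal N/2}\rangle_\nu\le
\big[e^{b\Delta}(1+\sqrt\gamma)^n\big]^{3Y}\le2 .
\ee
That many kinks thus have probability at most $2\gamma^{|F|/4}$. Since
$|F|\ge cn$, Eq.~(\ref{scales}) gives $\gamma^{|F|}\le\tau^{-cC_2}$, with $c$
independent of $C_2$. This proves Eq.~(\ref{sparse}).

\subsection{Quantum annealing: staying in a trap}

After $t_2$ the state $g^+$ eventually becomes the favorable one. We must
show that it does not nucleate. The first step is that a droplet on fewer
than $|F|$ columns shrinks.

\begin{lemma}\label{lem:front}
Let $A$ be a set of fewer than $|F|$ free sites. Run the $\Gamma=0$ dynamics
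on an infinite line of replicas, starting with plus spins exactly on
$A\times\{k>0\}$. Column $i\in A$ is then down exactly for $k\le r_i(t)$. There
is a time $t_0\le e^{C_3\omega}$, with $C_3$ independent of $C_2$, such that up
to a negligible probability all $i\in A$ satisfy $r_i(t_0)>Y$, and
$r_i(t)>-\ell$ for all $t\le\tau$.
\end{lemma}

We call this process, or its mirror image, a \emph{front}.

\emph{Proof.} Fix $i\in A$. The function $E'(B)=E(B)-\delta\,1[i\in B]$ is
nonnegative on subsets of $A$. For each $j\in A$ in turn, raise $h_j$ until
$E'$ vanishes on some set containing $j$. This can only decrease $r_i(t)$. By
Eq.~(\ref{submod}) a union of zeros of $E'$ is a zero, so at the end
\be
E'\ge0,\qquad E'(\emptyset)=E'(A)=0 .
\ee
The change of $E'$ on adding $j$ is nonnegative at $\emptyset$, nonpositive at
$A\setminus\{j\}$, and varies by at most $8dJ$. So all hopping rates are now
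bounded below by a constant.

The positions $r=(r_j)$ form a reversible chain with the weight
\be
w(r)=e^{b\delta r_i-bU(r)},\quad U(r)=\sum_kE'(\{j:r_j<k\}).
\ee
The function $U\ge0$ equals $2J\sum_{\langle j,j'\rangle}|r_j-r_{j'}|$ plus a
linear term, so it is subadditive. Moving the kinks of a set $B$ forward by
one step therefore raises $U$ by at most
\be
E'(A\setminus B)\le E'(B)+E'(A\setminus B)=4J|\partial B| ,
\ee
where $|\partial B|$ counts the bonds between $B$ and $A\setminus B$. For an
initial segment in lexicographic order this is $O(\omega)$.

Let $f$ have finite support, and let $\tilde f(r)=f(r+\mathbf 1)$ be its shift
by one step of all kinks. In the norm with weight $w$ we have
$\|\tilde f\|=e^{-b\delta/2}\|f\|$. Carry out the shift one kink at a time, in
lexicographic order. The Cauchy-Schwarz inequality gives
\be
(1-e^{-b\delta/2})^2\|f\|^2\le\|\tilde f-f\|^2\le ne^{C\omega}\mathcal E(f),
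\ee
with $\mathcal E$ the Dirichlet form for the weight $w$. The semigroup thus
has norm at most $e^{-\alpha t}$, with $\alpha=e^{-C\omega}$. Since $w(0)=1$,
the probability of being at $r$ at time $t$ is at most
$e^{-\alpha t}\sqrt{w(r)}$.

For $t\le\tau+1$ all $|r_j|\le\tau^2$, up to a negligible probability. This
leaves at most $(3\tau^2)^n\le e^{5n^3}$ states. Hence, up to a negligible
term,
\be
\Pr[r_i(t)\le y]\le\exp(5n^3+b\delta y/2-\alpha t).
\ee
This is negligible for $y=Y$ at $t_0=Y/\alpha$, and for $y=-\ell$ at every $t$.
A kink that reaches $-\ell$ stays there for a unit time with probability at
least $e^{-2}$. Integrating over $t\le\tau+1$ therefore gives the bound for all
times at once. \hfill$\square$

\emph{Proof of Lemma~\ref{lem:fail}.} Hopping rates do not depend on $\Gamma$.
After $t_2$ the creation and annihilation rates are within
$n^C\gamma^2\le\gamma_2$ of $0$ and $1$. Call a tick \emph{exceptional} if its
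uniform number is within $\gamma_2$ of $0$ or $1$. All other ticks act exactly
as at $\Gamma=0$.

We can thus bound the process from above as follows. Fill the occupied
cells with plus spins at time $t_2$. Then follow the $\Gamma=0$ rule, but set
the spin to $+$ at each exceptional tick. Call the occupied cells and the
exceptional ticks \emph{seeds}. Each seed has a column, a replica and a time;
for a cell we take its first replica and $t_2$. By finite speed we may discard
the seeds more than $2\tau^2$ replicas from the observed one.

Consider a box of $Y$ replicas and duration $Yt_0$. It contains $|F|/2$ or
more exceptional ticks with probability at most
\be
(4\gamma_2nY^2t_0)^{|F|/2}\le\gamma_2^{|F|/4}\le\tau^{-5},
\ee
once $C_2$ is fixed large enough. There are $O(\tau^3)$ relevant boxes
starting at integer times. Together with Eq.~(\ref{sparse}), this shows that
with probability $1-o(1)$ none of them contains $|F|$ seeds.

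We group the seeds by the rectangle construction of Aizenman and Lebowitz
\cite{al}. Start from single seeds. Merge two groups whenever their bounding
rectangles are within $X$ in the replica index and within $t_0$ in time. By
induction, a group of $j$ seeds has a rectangle with sides at most $(j-1)X$ and
$(j-1)t_0$. The first group to reach $|F|$ seeds would have fewer than $2n$, and
would fit in one of the boxes. So every final group has fewer than $|F|$ seeds.

By the strong Markov property and a union bound, Lemma~\ref{lem:front} holds
simultaneously for all sets $A$, both directions, all relevant starting
replicas and all seed times, up to a negligible probability. Here a front uses
the clocks of the ring within $2Y\ll P$ replicas of its starting point, and
independent clocks elsewhere.

Now keep the seeds of one group only. Plus spins then appear only in the set
$A$ of their columns, and $|A|<|F|$. Start with the interval of replicas
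covered by the rectangle, widened by $2\ell$ to include the cells. After each
seed, the process lies below two fronts started at the ends of the current
interval. So by the time of the next seed the interval needs to be widened by
at most $\ell$ on each side. The plus spins thus stay within $(n+2)\ell<X/3$ of
the rectangle, in an interval shorter than $Y$. A time $t_0$ after the last
seed the two fronts have crossed, and no plus spin is left.

Different groups are more than $X$ replicas or more than $t_0$ in time apart.
Their droplets never interact, and the full process is their union. At time
$\tau$ the observed replica therefore has fewer than $|F|$ free plus spins, and
cannot equal $g^+$. \hfill$\square$

\subsection{Quantum annealing: a sudden quench}

In a trap, slow annealing removes the correct state from all replicas before
it becomes favorable. The next result shows that the single spin moves
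themselves can do better, even in the ordered phase.

\begin{theorem}\label{thm:quench}
Use heat bath rates with $\Gamma=0$, $PT=\tau^{1/6}$ and $P=4p$, where
$p=\lceil\tau^{2/3}\rceil$. Label the replicas by $-2p<k\le2p$. Start with all
spins up for $|k|\le p$ and all spins down otherwise. Then
$e_{res}\le C\tau^{-1/6}\ln\tau$ for large $\tau$, with $C$ depending only on
$d$ and $J$.
\end{theorem}

The kinks perform a noisy descent of a total variation energy. That level
sets in such problems solve minimum cut problems is known from
Refs.~\cite{hochbaum,chambolle}.

\emph{Proof.} Let $g^\theta$ be a ground state for the fields $h_i-\theta$. Put
$\ell=C_4\sqrt\tau\ln\tau$ with $C_4$ large, and let
$|\theta|b\tau\le p-2\ell$. We claim that if $g_i^\theta=+1$, then with
probability at least $1-1/\tau$ column $i$ is finally up for all
$|k|\le p+\theta b\tau-\ell$.

By finite speed we may freeze the columns farther than $\tau^2$ from $i$ to
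their values in $g^\theta$. By monotonicity we may freeze to $-$ the columns
with $g^\theta=-1$. Let $A$ be the set of remaining sites, so that
$|A|\le(3\tau^2)^d$. On $A$ we may also freeze replica $2p$ to $-$, and lower to
$\theta+2dJ$ any field above this value. Then $g^\theta$ is still a minimizer,
and $|h_j-\theta|\le2dJ$ on $A$.

Column $j\in A$ is up on an interval $-l_j\le k\le r_j$. We stop the process
if some $l_j$ or $r_j$ reaches $1$. Let $u_j^k$ be the local field of $H$ in
replica $k$. The kink at $r_j$ moves forward at rate
$\frac12(1+\tanh bu_j^{r_j+1})$, unless it is blocked by replica $2p$. It moves
backward at rate $\frac12(1-\tanh bu_j^{r_j})$. Its drift when unblocked is
$b\bar u_j+O(b^3)$, where
\be
\bar u_j=\tilde h_j+J\sum_{j'}\mathrm{sgn}(r_{j'}-r_j).
\ee
The sum runs over the neighbors in $A$, and $\tilde h_j$ includes the frozen
neighbors.

For any level set $B=\{j:r_j\le y\}$, the sum $2\sum_{j\in B}(\bar u_j-\theta)$
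is the cost of flipping $B$ in $g^\theta$, and is nonnegative. The weights
\be
W_j=\exp[-(r_j-p-\theta bt)/\sqrt\tau]
\ee
are a positive combination of indicators of level sets. Hence
$\sum_jW_j(\bar u_j-\theta)\ge0$. We have $b^3=\tau^{-1/2}$, and blocked kinks
have $W_j\le1$. So $W=\sum_jW_j$ has drift at most $CW/\tau+|A|$.

By the maximal inequality for supermartingales, $W$ reaches
$e^{\ell/\sqrt\tau}$ before time $\tau$ with probability at most
$C|A|\tau^{1-C_4}\le\tau^{-2}$. The same holds for the left ends. Otherwise all
$l_j,r_j\ge p+\theta bt-\ell\ge\ell$ throughout. The process is then not
stopped, and the claim follows.

The same argument applies to the minus interval around replica $2p$. Put
$\theta_k=(|k|-p)/(b\tau)$ and $\epsilon=2\ell/(b\tau)$. For
$5\ell\le|k|\le2p-5\ell$ we obtain
\be
g_i^{\theta_k+\epsilon}\le s_i^k(\tau)\le g_i^{\theta_k-\epsilon}
\ee
with probability at least $1-2/\tau$. Since $g_i^\theta$ is monotone in
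$\theta$, the two bounds differ for only $O(\ell)$ values of $k$. In every
column the mean fraction of replicas with $s_i^k\ne g_i^{\theta_k}$ is thus
$O(\ell/p)$. Finally $H(g^\theta)-H(g)\le2|\theta|L^d$, and Eq.~(\ref{lip}) gives
\be
e_{res}\le\frac{2p}{b\tau}+\frac{C\ell}p\le C\tau^{-1/6}\ln\tau .
\ee
This completes the proof. \hfill$\square$

\section{Summary}\label{sec:summary}

We have derived the asymptotic residual energy of Monte Carlo quantum
annealing in the paramagnetic phase of the RFIM. For every slow schedule
$\ln(1/e_{res})$ is of order $\sqrt{\ln\tau}$. Reaching a residual energy
$\varepsilon$ takes $\exp[O(\ln^2(1/\varepsilon))]$ updates per site, all
replicas included. By Eq.~(\ref{sa}), SA needs at least
$\exp(c\,\varepsilon^{-1/2})$.

A law $\exp(-c\sqrt{\ln\tau})$ has the local exponent
$\zeta=c\sqrt{\ln\tau}/2$. This grows only by a factor $\sqrt2$ between $10^3$
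and $10^6$ sweeps, so such a law is easily fitted by Eq.~(\ref{loglaw}). In 2d
our result holds for every $J$. The value $\zeta\approx2$ found there at large
$J$ \cite{sarjala} therefore cannot persist when $\tau$, $P$ and $L$ grow as in
Theorem~\ref{thm:main}. We have not estimated the crossover times.

In the ordered phase in 3d, $\ln(1/e_{res})$ is at most of order
$(\ln\tau)^{2/5}$. We have no matching bound for slow schedules there, and a
logarithmic law remains possible. Theorem~\ref{thm:main} concerns fixed $PT$,
and makes no statement about the limit $PT\to\infty$ or about Schr\"odinger
dynamics.

The difference between the phases comes from the probability of a large
trap. In the paramagnetic phase it is exponentially small in the volume of
the trap, while in the ordered phase it is enough to tune the surface.
Theorem~\ref{thm:quench} shows that the replica dynamics can avoid these
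traps when both magnetized states are present from the start and the
transverse field is switched off at once.

\end{document}
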